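\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\eps}{\epsilon}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\smallbreak\noindent\textit{Step #1: #2.}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Composite N\'eel walls and the full second-order $\Gamma$-expansion of their energy in thin ferromagnetic films}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a confined and an unconfined nonlocal model for N\'eel walls, with a small parameter $\eps$ and a transition angle $\alpha$. Ignat and Moser found the second-order $\Gamma$-expansion of the energy at limits whose jumps are single walls, and they proved that walls stay apart if $\alpha$ is close enough to $\pi/2$.

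We find the expansion for every angle and every limit. An odd number $n\ge3$ of alternating walls, with large walls outermost, binds into a composite wall exactly when $|\cos\alpha|\ge 1/(\sqrt{n+1}+1)$. Beyond this threshold, binding lowers the energy already at leading order, and the width of the composite wall is an explicit fractional power of the core width. In the confined model, we describe the minimisers for every winding number, including the critical angles. In the unconfined model, we determine exactly which winding numbers admit a minimiser for small $\eps$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

In a soft ferromagnetic film, neighbouring domains are separated by N\'eel walls. These are layers where the magnetisation turns in the plane of the film, and each has a narrow core and two logarithmic tails \cite{HS,Me}. When all walls are parallel, the magnetisation is a map
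\[
m=(\cos\phi,\sin\phi)\colon J\to\mathbb S^1,
\]
where $J=(-1,1)$ in the confined problem and $J=\R$ in the unconfined problem.

Walls of the same sign attract each other and walls of opposite signs repel \cite{DKMO,IM16}. In a winding profile the signs alternate, so the repulsion of neighbours competes with the attraction of second neighbours. Ignat and Moser \cite{IM20} developed a $\Gamma$-convergence theory for the case where the walls stay apart. They suggested, without proof, that walls may merge otherwise. We give a theory that covers both cases.

\subsection{The confined problem}\label{sub:conf}

Let $J=(-1,1)$, $\alpha\in(0,\pi)$, and $c=\cos\alpha$. For $\phi\in H^1(J)$ with boundary values in $2\pi\Z\pm\alpha$, we extend $\cos\phi-c$ by $0$ and set
\[
E_\eps(\phi)=\frac\eps2\int_J(\phi')^2\,dx+\frac12\|\cos\phi-c\|_{\dot H^{1/2}(\R)}^2 .
\]
The two terms are the exchange energy and the stray field energy. We define the core width $\delta$ and the number $L$ by
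\[
\delta=\eps L,\qquad L=\log\frac1\delta .
\]
The choice $\delta=\eps\log\frac1\eps$ of \cite{IM20} changes $L$ by $o(1)$, which does not affect the first two terms of any expansion below.

Let $A_N$ be the set of increasing $N$-tuples in $J$. For $a\in A_N$ and $q\in\R^N$, the renormalised energy of \cite{IM16} is
\begin{equation}\label{W}
W(a,q)=-\frac\pi2\sum_kq_k^2h(a_k)-\frac\pi2\sum_{k\ne l}q_kq_l\,g(a_k,a_l),
\end{equation}
where
\[
g(x,x')=\log\frac{1-xx'+\sqrt{(1-x^2)(1-x'^2)}}{|x-x'|},\qquad h(x)=\log(2-2x^2).
\]

Let $\Phi$ be the set of step functions $J\to2\pi\Z\pm\alpha$ with finitely many jumps. If $LE_\eps(\phi_\eps)$ is bounded and $\phi_\eps(-1)=\pm\alpha$, then $\phi_\eps$ is bounded in $L^\infty$ and subconverges in $L^2$ to an element of $\Phi$ \cite[Proposition 10]{IM20}.

A jump from $\phi_-$ to $\phi_+$ passes a number $N\ge1$ of multiples of $\pi$, which we call its \emph{walls}. Their cosines $d_1,\dots,d_N\in\{\pm1\}$ alternate, and we put $\gamma_k=d_k-c$. The jump is \emph{simple} if $N=1$. For $\phi_0\in\Phi$, let $\eta(\phi_0)$ be the sum of $\frac\pi2|\gamma|^2$ over all jumps. For odd $n\ge3$, let
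\[
c_n=\frac1{\sqrt{n+1}+1},\qquad\text{so that}\qquad nc_n^2+2c_n=1 .
\]

The main results of \cite{IM20} for this model are the following. If all jumps of $\phi_0$ are simple, then $E_\eps$ has a $\Gamma$-expansion at $\phi_0$ with first term $\eta(\phi_0)/L$ and second term given by $W(\cdot,\gamma)$ and a core energy \cite[Corollary 5]{IM20}. If $\phi_\eps\to\phi_0$ and $E_\eps(\phi_\eps)\le\eta(\phi_0)/L+O(L^{-2})$, then all jumps are simple, provided that $|c|<c_n$ for all odd $n\ge3$ up to the total number of walls \cite[Theorem 4]{IM20}.

To go further, we must replace $\gamma$ by a different vector. A wall is \emph{large} if $d_kc<0$ and \emph{small} otherwise. The \emph{large block} $B^*\subseteq\{1,\dots,N\}$ of a jump is the interval of indices from its first large wall to its last one. Its length $n$ is odd, unless it is empty.

\begin{definition}
A jump is \emph{binding} if $n\ge3$ and $|c|\ge c_n$. In this case, let
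\[
Q=-\sgn(c)\bigl(\sqrt{n+1}+|c|-c_n\bigr),\qquad s=\frac{|c|-c_n}{|Q|}\in[0,1),
\]
\[
\hat q_i=\frac{c_n+(-1)^{i-1}}{\sqrt{n+1}},\qquad i=1,\dots,n .
\]
The \emph{charge vector} $q\in\R^N$ of a binding jump equals $Q\hat q$ on $B^*$ and $\gamma$ elsewhere. For any other jump, $q=\gamma$.

A \emph{composite wall} is a binding jump with $n=N$. A function $\phi_0\in\Phi$ is \emph{stable} if each of its jumps is simple or a composite wall.
\end{definition}

Direct computation gives $\sum\hat q_i=\sum\hat q_i^2=1$ and, for a binding jump,
\begin{equation}\label{ident}
\gamma_k=(1-s)q_k+sQ\quad(k\in B^*),\qquad c+sQ=\sgn(c)\,c_n .
\end{equation}
For every jump, it follows that $d_kq_k>0$ and $q\cdot\gamma=|q|^2$.

The leading-order energy $\eta_*(\phi_0)$ is the sum of $\frac\pi2|q|^2$ over all jumps. Explicitly,
\[
\eta_*(\phi_0)=\eta(\phi_0)-\frac\pi2\sum_{\text{binding jumps}}(n-1)\bigl(|c|-c_n\bigr)^2 .
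\]

The next term involves the core energy
\[
e(Q)=Q^2\Bigl(\kappa-\frac\pi2\log|Q|\Bigr),
\]
where $\kappa$ is the universal constant defined in Section \ref{sub:core}. It also involves the shape energy of points $y_1<\dots<y_n$,
\[
w_n(y)=\sum_{i\ne j}\hat q_i\hat q_j\log|y_i-y_j|-\sum_i\hat q_i^2\log|\hat q_i| .
\]
This function is invariant under translations and dilations, and we will see that it attains its minimum $\omega_n$. For a simple jump, we set $n=1$, $Q=\gamma_1$, and $s=w_1=\omega_1=0$. If $\phi_0$ is stable, with jumps at $b_1<\dots<b_M$ and corresponding numbers $n_j$ and $Q_j$, then we define
\[
\WW(\phi_0)=W\bigl(b,(Q_1,\dots,Q_M)\bigr)+\sum_{j=1}^M\Bigl(e(Q_j)+\frac\pi2Q_j^2\omega_{n_j}\Bigr).
\]
If $\phi_0$ is not stable, then $\WW(\phi_0)=\infty$.

\begin{theorem}[$\Gamma$-convergence]\label{T1}
Let $\alpha\in(0,\pi)$ and $\phi_0\in\Phi$.
\begin{enumerate}
\item (Lower bound) If $\phi_\eps\to\phi_0$ in $L^2(J)$, then
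\[
\liminf_{\eps\searrow0}\bigl(L^2E_\eps(\phi_\eps)-L\eta_*(\phi_0)\bigr)\ge\WW(\phi_0).
\]
\item (Upper bound) There exist $\phi_\eps\to\phi_0$ in $L^2(J)$, with the boundary values of $\phi_0$, such that
\[
LE_\eps(\phi_\eps)\to\eta_*(\phi_0)\quad\text{and}\quad L^2E_\eps(\phi_\eps)-L\eta_*(\phi_0)\to\WW(\phi_0).
\]
\end{enumerate}
\end{theorem}

Thus the $\Gamma$-limit of $LE_\eps$ is $\eta_*$. As $c_n\to0$, it differs from $\eta$ for every $\alpha\ne\pi/2$. The remark after \cite[Corollary 5]{IM20}, which names $\eta$ as the $\Gamma$-limit, therefore needs to be restricted, although the corollary itself is unaffected.

The theorem also shows that the range of angles in \cite[Theorem 4]{IM20} is optimal, endpoints included. If $|c|\ge c_n$, then the upper bound for a composite wall of $n$ walls, together with any number of simple jumps, satisfies the energy hypothesis of that result but has a limit that is not simple.

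Suppose that $\phi_\eps\to\phi_0$. Points $a_1<\dots<a_N$, depending on $\eps$, \emph{locate} a jump of $\phi_0$ if they converge to the jump point and $\phi_\eps(a_k)$ is the $k$-th wall of the jump. Such points exist by the intermediate value theorem. The points of a composite wall have \emph{optimal shape} if $w_n(a)\to\omega_n$. Equivalently, once they are normalised to run from $0$ to $1$, they accumulate only at minimisers of $w_n$.

\begin{theorem}[Separation and binding]\label{T2}
Let $\alpha\in(0,\pi)$. Suppose that $\phi_\eps\to\phi_0\in\Phi$ in $L^2(J)$ and $E_\eps(\phi_\eps)\le\eta_*(\phi_0)/L+O(L^{-2})$. Then $\phi_0$ is stable. The mutual distances of any points locating a composite wall are comparable to one another and equal to $\delta^s\exp(O(\sqrt L))$. If $L^2E_\eps(\phi_\eps)-L\eta_*(\phi_0)\to\WW(\phi_0)$, then these points have optimal shape.
\end{theorem}

For example, let $n=3$ and $|c|\ge\frac13$. Then $|Q|=|c|+\frac53$ and $s=(3|c|-1)/(3|c|+5)$. The optimal shape is equidistant and $\omega_3=\log3$. For general $n$, we do not claim that the optimal shape is unique. The second identity in \eqref{ident} explains the width: a composite wall contracts until its own tail has moved the surrounding value of $\cos\phi$ to the critical level.

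Next we prescribe boundary values $\phi_-\ne\phi_+$ in $2\pi\Z\pm\alpha$ and consider the jump from $\phi_-$ to $\phi_+$. We group its walls into $M$ \emph{clusters}: the large block is one cluster if the jump is binding, and each remaining wall is a cluster. For $b\in A_M$, let $\phi^b$ be the monotone step function from $\phi_-$ to $\phi_+$ that passes the $j$-th cluster at $b_j$. This function is stable.

\begin{theorem}[Topological N\'eel walls]\label{T3}
Let $\alpha\in(0,\pi)$, and let $\phi_\eps$ minimise $E_\eps$ subject to $\phi(\pm1)=\phi_\pm$. Then $\WW_*=\min_{b\in A_M}\WW(\phi^b)$ exists, and the following holds.
\begin{enumerate}
\item $E_\eps(\phi_\eps)=\frac{\pi|q|^2}{2L}+\frac{\WW_*}{L^2}+o(L^{-2})$. The remainder is $O(L^{-3})$ unless the jump is binding with $s=0$.
\item Every sequence $\eps\searrow0$ has a subsequence along which $\phi_\eps\to\phi^b$ in $L^2(J)$, where $\WW(\phi^b)=\WW_*$.
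\item If the jump is binding, then the composite wall has optimal shape. If $s>0$, then its diameter lies between $\delta^s/C$ and $C\delta^s$ for a constant $C$.
\end{enumerate}
\end{theorem}

So the walls of minimisers stay apart if, and only if, the jump is not binding. At the critical angle they still merge. The previous result \cite[Corollary 7]{IM20} is confined to the angles of \cite[Theorem 4]{IM20}.

\subsection{The unconfined problem}

Now let $J=\R$ and add the anisotropy energy $\frac12\int_\R(\cos\phi-c)^2\,dx$ to $E_\eps$. Boundary values are understood as limits at $\pm\infty$. In \eqref{W}, we now take
\[
g(x,x')=I(|x-x'|),\qquad h\equiv I_0,\qquad I(t)=\int_0^\infty\frac{ue^{-ut}}{1+u^2}\,du,
\]
where $-I_0$ is the Euler--Mascheroni constant. All other definitions are unchanged.

\begin{theorem}[$\Gamma$-convergence]\label{T4}
Theorems \ref{T1} and \ref{T2} hold for the unconfined problem, with convergence in $L^2_{\mathrm{loc}}(\R)$.
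\end{theorem}

Walls can now escape to infinity, so minimisers need not exist.

\begin{theorem}[Existence of minimisers]\label{T5}
Let $\alpha\in(0,\pi)$, and suppose that the jump from $\phi_-$ to $\phi_+$ has $N\ge2$ walls. For all sufficiently small $\eps$, the functional $E_\eps$ has a minimiser subject to $\phi(\pm\infty)=\phi_\pm$ if, and only if, this jump is a composite wall with $|c|>c_N$. In that case, the walls of the minimisers have optimal shape and diameter comparable to $\delta^s$.
\end{theorem}

For $\alpha<\pi/2$ and an integer $\ell\ge2$, this means that the winding number $\ell-\alpha/\pi$ admits a minimiser exactly when $\cos\alpha>1/(\sqrt{2\ell}+1)$. The winding numbers $\ell$ and $\ell+\alpha/\pi$, for $\ell\ge1$, never do. For $\eps=1$, Ignat and Moser \cite{IM17,IM19} proved existence and nonexistence in these cases for small $\alpha$, and conjectured nonexistence in the remaining situations. Theorem \ref{T5} confirms this picture for small $\eps$ and gives the exact threshold. How small $\eps$ must be depends on $\alpha$ and $\ell$, so we do not settle the case $\eps=1$.

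We also complete \cite[Propositions 6 and 9]{IM20} on the minimisers of $W$. These leave open the critical angles in the confined model and some cases with odd $N\ge5$ in the unconfined model.

\begin{proposition}\label{PW}
Consider a jump with $N\ge2$ walls. In the confined model, $W(\cdot,\gamma)$ has a minimiser in $A_N$ if, and only if, the jump is not binding. In the unconfined model, it never has one.
\end{proposition}

\subsection{Comparison with earlier methods}

The leading-order energy of separated walls is due to DeSimone--Kohn--M\"uller--Otto \cite{DKMO}, and a first-order $\Gamma$-limit in terms of $m$ rather than $\phi$ is due to Ignat \cite{Ig}. Splitting the next term into a core energy and an interaction follows Bethuel--Brezis--H\'elein \cite{BBH} and, for N\'eel walls, Ignat--Moser \cite{IM16}. Duality arguments for the stray field were used in \cite{DKO,IM16}. The function $W$, the thresholds $c_n$, and the role of the sums $\sum_{k<l}\gamma_k\gamma_l$ are taken from \cite{IM16,IM20}.

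Our main new tool is a lower bound in which the charges are free parameters and the walls may be almost as close as $\delta$ (Proposition \ref{lower}). A single choice of charges then works for all positions of the walls, so we never need to optimise over nested clusters. We do not use the energy expansions of \cite{IM16,IM20} in the proofs.

\subsection{Representation of the stray field energy}\label{sub:green}

Put $\mu=0$ in the confined problem and $\mu=1$ in the unconfined problem. We identify $\R$ with the boundary of the half-plane $\R^2_+\subset\mathbb C$. Let $\mathcal X$ be the space of functions on $\R^2_+$ with finite Dirichlet energy whose trace is in $L^2(\R)$ and vanishes outside $J$. Its inner product is
\[
\scp VZ=\int_{\R^2_+}\nabla V\cdot\nabla Z+\mu\int_\R VZ .
\]
For any $V\in\mathcal X$ with trace $\cos\phi-c$, we have $E_\eps(\phi)\le\frac\eps2\int_J(\phi')^2+\frac12\|V\|^2$, with equality for the harmonic extension.

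We write $C$ for large and $\sigma$ for small positive constants that are independent of $\eps$. Let $\varrho(z)=\min\{1,\dist(z,\partial J)\}$. For $b\in J$, there is a Green function $G_b$ with the following properties.
\begin{enumerate}
\item[(G1)] $G_b$ has finite energy away from $b$, equals $g(b,\cdot)$ on $J$, and vanishes on $\R\setminus J$. Moreover, $\scp{G_b}V=\pi V(b)$ for smooth $V\in\mathcal X$ with bounded support.
\item[(G2)] $|\nabla G_b(z)|\le C/|z-b|+C/\varrho(z)$. The function $H_b=G_b+\log|z-b|$ satisfies $H_b(b)=h(b)$, and $|\nabla H_b|\le C/\varrho(b)+C\bigl|\log|z-b|\bigr|$ for $|z-b|\le\varrho(b)/2$.
\item[(G3)] $H(x,x')=g(x,x')+\log|x-x'|$ is locally Lipschitz on $J^2$. We have $h\le C$ and $0\le g(b,x)\le\log^+\frac1{|x-b|}+C$. If $\varrho(b)\ge\sigma$, then $g(b,x)=\log^+\frac1{|x-b|}+O(1)$ and $|\partial_xg(b,x)|\le C/|x-b|+C(1-\mu)\varrho(x)^{-1/2}$.
\end{enumerate}
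In the confined problem, these follow from the formulas
\[
G_b=\log\left|\frac{1-bz+\sqrt{1-b^2}\sqrt{1-z^2}}{z-b}\right|,\qquad
(\partial_1-i\partial_2)G_b=-\frac{\sqrt{1-b^2}}{(z-b)\sqrt{1-z^2}} .
\]
The formulas also give $|G_b|\le C\varrho^{1/2}$ and $|\nabla G_b|\le C\varrho^{-1/2}$ near $\pm1$ if $\varrho(b)\ge\sigma$. The unconfined case is discussed in Section \ref{sub:I}.

\section{Analysis for the confined problem}

We keep the parameter $\mu$ throughout. Apart from \eqref{hyp}, Lemma \ref{collapse}, and the proof of Theorem \ref{T3}, this section applies to both problems.

\subsection{Blow-up of the renormalised energy}

For $q\in\R^N$ and an interval $B$ of indices, let $S(B)=\sum_{k<l,\;k,l\in B}q_kq_l$. We call $q$ \emph{repulsive} if $S(B)<0$ whenever $|B|\ge2$, with at most one exceptional interval, which must have at least three elements and satisfy $S=0$.

\begin{lemma}\label{sums}
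The charge vector of a jump is repulsive. It has an exceptional interval exactly when the jump is binding, and that interval is $B^*$. If a binding block is merged into the single entry $Q$, then the resulting vector is repulsive without exception.
\end{lemma}

\begin{proof}
If $c=0$, then $2S(B)\le1-|B|$. Otherwise, change the sign of $q$ if necessary so that the large walls have positive entries. Each of these exceeds the modulus of every negative entry.

If $n\ge3$, then the entries in $B^*$ are $\lambda(t+(-1)^{i-1})$, where $\lambda\ge1$ and $t=\min\{|c|,c_n\}$. For an interval of length $m\ge3$ with large walls at both ends,
\[
2S(B)=\lambda^2(m-1)(mt^2+2t-1).
\]
As $t\le c_n\le c_m$, this is negative unless $m=n$ and $t=c_n$, when it vanishes.

If $B$ has a small wall $k$ at one end, then the entries of $B'=B\setminus\{k\}$ have a positive sum. Thus $S(B)=S(B')+q_k\sum_{B'}q_l<S(B')\le0$ by induction. The last statement follows from $S(B^*)=0$.
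\end{proof}

For $t_1<\dots<t_N$ with gaps $\tau_k=t_{k+1}-t_k$, define
\[
\Sigma(t)=-\sum_{k<l}q_kq_l\log^+\frac1{t_l-t_k}.
\]

\begin{lemma}\label{blow}
If $q$ is repulsive, then $\Sigma\ge-C$. On any set where $\Sigma$ is bounded above, the gaps that are not inside the exceptional interval are bounded away from $0$, and the numbers $\min\{\tau_k,1\}$ for the remaining gaps are comparable to one another.
\end{lemma}

\begin{proof}
For $u>0$, join $k$ to $k+1$ if $\tau_k<e^{-u}$. This partitions the indices into a set $\Pi(u)$ of intervals. Since $t_l-t_k$ is comparable to $\max_{k\le i<l}\tau_i$,
\[
\Sigma(t)=-\int_0^\infty\sum_{B\in\Pi(u)}S(B)\,du+O(1).
\]
The sum is never positive. It is at most $-\sigma$ if a gap outside the exceptional interval is joined, or if one gap inside it is joined and another is not. The claims follow.
\end{proof}

If $y_1=0$ and $y_n=1$, then $w_n-2\Sigma$ is constant, where $\Sigma$ is formed with $\hat q$. Hence $w_n\to\infty$ when a gap closes, and $w_n$ attains its minimum.

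In the confined problem, the substitution $a_k=\tanh t_k$ gives $g(a_k,a_l)=\log\coth\frac12|t_k-t_l|$. Therefore,
\begin{equation}\label{hyp}
W(a,q)=\pi\Sigma(t)+\frac\pi2\sum_kq_k^2\log\frac1{1-a_k^2}+O(1).
\end{equation}

Suppose now that $\phi_0\in\Phi$ has jumps at $b_1,\dots,b_M$. Let $q$ be the concatenation of their charge vectors, with index sets $B_j$, and let $Q_j=\sum_{B_j}q_k$. If $|a_k-b_j|\le r$ for all $k\in B_j$ and $r\to0$, then (G3) gives
\begin{equation}\label{exp1}
W(a,q)=W\bigl(b,(Q_j)\bigr)+\pi\sum_j\Sigma(a|_{B_j})+O(r).
\end{equation}
If $\phi_0$ is stable, then this can be written as
\begin{equation}\label{exp2}
W(a,q)+\sum_ke(q_k)=\WW(\phi_0)+\frac\pi2\sum_jQ_j^2\bigl(w_{n_j}(a|_{B_j})-\omega_{n_j}\bigr)+O(r).
\end{equation}

The next lemma is what decides the critical case.

\begin{lemma}[Collapse]\label{collapse}
Consider a binding jump in the confined problem. For every $a\in A_N$, there exists $b\in A_M$ such that $W(a,q)+\sum_ke(q_k)>\WW(\phi^b)$.
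\end{lemma}

\begin{proof}
We use the coordinate $\xi\in(-1,1)$ with $x=2\xi/(1+\xi^2)$. Then
\[
g=\log\frac{1-\xi\xi'}{|\xi-\xi'|},\qquad H=\log2-\log(1+\xi^2)-\log(1+\xi'^2)-2k(\xi,\xi'),
\]
where $k(\xi,\xi')=-\log(1-\xi\xi')=\sum_{m\ge1}(\xi\xi')^m/m$. Let $x_1<\dots<x_n$ be the points of the large block, with coordinates $\xi_i$, and put $\bar\xi=\sum\hat q_i\xi_i$.

\step1{a Jensen--Steffensen inequality (cf.\ \cite{St})} Suppose that $\psi\ge0$ decreases up to some point $\xi_*$ and increases after it. Pair each negative weight $\hat q_i$ with its neighbour on the side away from $\xi_*$. These neighbours are distinct and carry weights of larger modulus, so $\sum\hat q_i\psi(\xi_i)\ge0$. The inequality is strict if $\psi$ vanishes at no more than one point.

Taking $\psi=\xi-\xi_1$ and $\psi=\xi_n-\xi$, we find $\xi_1<\bar\xi<\xi_n$. Subtracting the tangent at $\bar\xi$, we obtain
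\[
\sum\hat q_i\psi(\xi_i)\ge\psi(\bar\xi)
\]
for every smooth convex $\psi$ on $[\xi_1,\xi_n]$, with strict inequality if $\psi$ is strictly convex.

\step2{moving the block to one point} Let $\bar x$ correspond to $\bar\xi$. The block contributes
\[
e(Q)+\frac\pi2Q^2\Bigl(w_n(x)-\sum_{i,j}\hat q_i\hat q_jH(x_i,x_j)\Bigr)
\]
to $W+\sum e$. The kernel $k$ is positive semidefinite and convex in each variable, so
\[
\sum_{i,j}\hat q_i\hat q_jk(\xi_i,\xi_j)\ge2\sum_i\hat q_ik(\xi_i,\bar\xi)-k(\bar\xi,\bar\xi)\ge k(\bar\xi,\bar\xi).
\]
As $\log(1+\xi^2)$ is strictly convex on $(-1,1)$, we obtain $\sum\hat q_i\hat q_jH(x_i,x_j)<h(\bar x)$. Also $w_n\ge\omega_n$.

A wall $a_l$ outside the block is small, so $q_lQ<0$. Its interaction with the block is $\pi|q_lQ|\sum\hat q_ig(x_i,a_l)$. This is at least $\pi|q_lQ|g(\bar x,a_l)$, because
\[
\partial_\xi^2g=\frac1{(\xi-\xi')^2}-\frac{\xi'^2}{(1-\xi\xi')^2}>0 .
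\]
We thus obtain $b$ from $a$ by replacing the block with $\bar x$.
\end{proof}

\subsection{The core energy}\label{sub:core}

Let $D_r(b)$ be the upper half-disk of radius $r$ centred at $b\in\R$, and let $D_r=D_r(0)$. Write $\bar U(r)$ for the mean of $U$ over the semicircle of radius $r$ about $0$. For $R\ge1$, let $\mathcal U_R$ be the set of all $U\in H^1(D_R)$ whose trace $u$ satisfies $u\ge0$, $\sqrt u\in H^1(-R,R)$, and $u(0)=0$. Define
\[
F_R(U)=\int_{-R}^R|(\sqrt u)'|^2+\frac12\int_{D_R}\bigl|\nabla(U-\log^+|z|)\bigr|^2-\pi\bar U(1).
\]
Expanding the square gives
\begin{equation}\label{F}
F_R(U)=\int_{-R}^R|(\sqrt u)'|^2+\frac12\int_{D_R}|\nabla U|^2-\pi\bar U(R)+\frac\pi2\log R .
\end{equation}
The numbers $\kappa_R=\inf F_R$ are nondecreasing in $R$, and the test function $\frac12\log(1+|z|^2)$ bounds them from above. We set $\kappa=\lim_{R\to\infty}\kappa_R$.

\begin{lemma}\label{core}
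The constant $\kappa$ is finite, and there exists $\theta\in(0,1]$ such that the following holds for large $R$.
\begin{enumerate}
\item $\kappa_R\ge\kappa-CR^{-\theta}$.
\item There exists $U\in\mathcal U_R$, equal to a constant $\Gamma_R=\log R+O(1)$ on the semicircle of radius $R$ and at its endpoints, such that
\[
F_R(U)\le\kappa+CR^{-\theta},\qquad u\le C\log R,\qquad\int_{-R}^Ru\,|(\sqrt u)'|^2\le C .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta(r)$ be the part of the first two terms in the definition of $F_R$ that comes from $|z|>r$.

\step1{a priori bounds} We have $u(x)\le|x|\Theta(0)$. For $0<t<1$, the mean of $u$ over $(-t,t)$ differs from $\bar U(1)$ by at most $C_t\|\nabla U\|_{L^2(D_1)}$. With $t=1/(2\pi)$, this gives $F_R\ge\frac12\Theta(0)-C$. So $\kappa$ is finite, and the direct method gives a minimiser $U$ of $F_R$ with $\Theta(0)+|\bar U(1)|\le C$.

For $1\le r\le R/2$, let $m_r$ be the mean of $U-\log|z|$ over $D_{2r}\setminus D_r$. The Poincar\'e inequality on dyadic half-annuli and the Cauchy--Schwarz inequality give $|m_r|\le C\sqrt{\log2r}$. Likewise, the Poincar\'e and trace inequalities on a chain of $O(\log(2+|x|))$ dyadic sets show that the mean of $u$ over a unit interval containing $x$ is at most $C\log(2+|x|)$. The oscillation of $\sqrt u$ on that interval is bounded, so
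\begin{equation}\label{point}
u(x)\le C\log(2+|x|).
\end{equation}

\step2{gluing} There exists $r_0$ such that $U_0=\log|z|+m_r\ge1$ for $|z|\ge r$, whenever $r_0\le r\le R/2$. Let $\vartheta(|z|)$ increase linearly from $0$ at $r$ to $\pi/2$ at $2r$ and be constant elsewhere. Define
\[
U^r=U\cos^2\vartheta+U_0\sin^2\vartheta
\]
on the whole half-plane. The square root of its trace is the length of the vector $(\sqrt u\cos\vartheta,\sqrt{u_0}\sin\vartheta)$. Its squared derivative for $r<|x|<2r$ is therefore at most $C|(\sqrt u)'|^2+Cr^{-2}\log r$, by \eqref{point}. For $|x|>2r$, it is at most $x^{-2}$. The Poincar\'e inequality controls the Dirichlet term. Thus, for some $C_1\ge2$,
\begin{equation}\label{glue}
\kappa\le F_\infty(U^r)\le\kappa_R-\Theta(r)+C_1\bigl(\Theta(r)-\Theta(2r)\bigr)+Cr^{-1/2}.
\end{equation}

\step3{hole filling (cf.\ \cite{Wi})} Since $\kappa_R\le\kappa$, we obtain
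\[
\Theta(2r)\le(1-1/C_1)\Theta(r)+Cr^{-1/2}.
\]
Iteration gives $\Theta(r)\le Cr^{-\theta}$ for $1\le r\le R$ and some $\theta\in(0,\frac12]$. The differences $|m_{2r}-m_r|\le C\Theta(r)^{1/2}$ are then summable over dyadic $r$, so $|m_r|\le C$.

Inequality \eqref{glue} with $r=R/2$ proves the first statement. The restriction of $U^{R/2}$ to $D_R$ satisfies the second. For the last integral, use \eqref{point} and the decay of $\Theta$ on each dyadic interval.
\end{proof}

\subsection{Energy estimates}

For $a\in A_N$, let $\rho(a)$ be the smallest of the numbers $\varrho(a_k)$ and $a_{k+1}-a_k$.

\begin{lemma}\label{apriori}
Given $\Lambda>0$, there exists $\beta\in(0,\frac12]$ such that the following holds for small $\eps$. If $LE_\eps(\phi)\le\Lambda$, then walls of opposite signs are at distance at least $\eps^{1-\beta}$ from each other, and every wall is at least this far from $\partial J$.
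\end{lemma}

\begin{proof}
Let $f=\cos\phi-c$. Then $\int(|\xi|+\eps\xi^2)|\hat f|^2\,d\xi\le4\pi E_\eps(\phi)$. By the Cauchy--Schwarz inequality,
\[
|f(x+t)-f(x)|^2\le\frac CL\int_\R\frac{\min\{4,t^2\xi^2\}}{|\xi|+\eps\xi^2}\,d\xi\le\frac CL\log\Bigl(2+\frac{|t|}\eps\Bigr).
\]
In the cases considered, the left-hand side is at least $(1-|c|)^2$.
\end{proof}

In the rest of this subsection, we assume that $\rho(a)\ge\eps^{1-\beta}$ for a fixed $\beta\in(0,\frac12]$. A quantity is \emph{negligible} if it is $O(\eps^{\beta/2})$. Given signs $d\in\{\pm1\}^N$ and $q\in\R^N$ with $d_kq_k>0$, we put $\gamma_k=d_k-c$ and
\[
K=\frac1\theta,\qquad\ell=\delta L^K,\qquad p=\frac qL,\qquad R_k=\frac{\ell|p_k|}\eps=|q_k|L^K .
\]
We define the truncated Green functions
\[
P_k=G_{a_k}-\log^+\frac\ell{|z-a_k|}\in\mathcal X,\qquad P=\sum_kp_kP_k,
\]
and the symmetric matrix $\mathsf G_{kl}=P_l(a_k)$. That is, $\mathsf G_{kk}=\log\frac1\ell+h(a_k)$ and $\mathsf G_{kl}=g(a_k,a_l)$ for $k\ne l$. By (G2), both the oscillation of $P_l$ on $D_\ell(a_k)$ and $\|\nabla P_l\|_{L^2(D_\ell(a_k))}$ are negligible.

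Let $\bar V_k$ be the mean of $V$ over the semicircle of radius $\ell$ about $a_k$. By (G1), integration along rays, and density,
\begin{equation}\label{mean}
\scp{P_k}V=\pi\bar V_k-\mu\int_\R V\log^+\frac\ell{|x-a_k|}\,dx=\pi\bar V_k+O(\sqrt\ell)\|V\|
\end{equation}
for all $V\in\mathcal X$. Hence $\scp{P_k}{P_l}=\pi\mathsf G_{kl}$ up to a negligible error. If $q$ and $\|V\|$ are bounded, we conclude that
\begin{equation}\label{square}
\frac12\|V\|^2=\pi\sum_kp_k\bar V_k-\frac\pi2\,p\cdot\mathsf Gp+\frac12\|V-P\|^2+O(\eps^{\beta/2}).
\end{equation}

Both energy bounds are expressed through the function
\[
\Psi(a,q)=\pi L\Bigl(q\cdot\gamma-\frac12|q|^2\Bigr)+W(a,q)+\sum_ke(q_k).
\]
From the definitions, we have
\begin{equation}\label{Psi}
\frac{\Psi(a,q)}{L^2}=\pi p\cdot\gamma-\frac\pi2\,p\cdot\mathsf Gp+\sum_kp_k^2\Bigl(\kappa-\frac\pi2\log R_k\Bigr).
\end{equation}
We write $\|\cdot\|_*$ for the norm of $\mathcal X$ with the half-disks $D_\ell(a_k)$ omitted from the Dirichlet integral.

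\begin{proposition}[Lower bound with free charges]\label{lower}
Suppose that $LE_\eps(\phi)\le\Lambda$, $\rho(a)\ge\eps^{1-\beta}$, $\cos\phi(a_k)=d_k$, and $\Lambda^{-1}\le d_kq_k\le\Lambda$ for all $k$. Let $V$ be the harmonic extension of $\cos\phi-c$. Then for small $\eps$,
\[
L^2E_\eps(\phi)\ge\Psi(a,q)+\frac{L^2}2\|V-P\|_*^2-\frac CL,
\]
where $C$ depends only on $\alpha$, $\beta$, $\Lambda$, and $N$.
\end{proposition}

\begin{proof}
Define $U_k$ on $D_{R_k}$ by
\begin{equation}\label{scale}
V\Bigl(a_k+\frac{\eps z}{|p_k|}\Bigr)=\gamma_k-p_kU_k(z).
\end{equation}
Its trace $u_k$ satisfies $|p_k|u_k=1-d_k\cos\phi=2\sin^2\frac12(\phi-\phi(a_k))$. Hence $U_k\in\mathcal U_{R_k}$ and
\[
\frac\eps2\int_{a_k-\ell}^{a_k+\ell}(\phi')^2\ge p_k^2\int_{-R_k}^{R_k}|(\sqrt{u_k})'|^2 .
\]
Moreover, $\bar V_k=\gamma_k-p_k\bar U_k(R_k)$ and, up to a negligible error,
\[
\|V-P\|^2=\|V-P\|_*^2+\sum_kp_k^2\int_{D_{R_k}}|\nabla U_k|^2 .
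\]
Inserting this in \eqref{square} and using \eqref{F} and \eqref{Psi}, we find
\[
L^2E_\eps(\phi)\ge\Psi(a,q)+\frac{L^2}2\|V-P\|_*^2+\sum_kq_k^2\bigl(F_{R_k}(U_k)-\kappa\bigr)-CL^2\eps^{\beta/2}.
\]
Lemma \ref{core} concludes the proof, because $R_k^{-\theta}\le C/L$.
\end{proof}

Varying the charges gives information about the positions.

\begin{lemma}\label{vary}
Suppose that $\phi_\eps$, $a=a^\eps$, and a fixed $q$ satisfy the hypotheses of Proposition \ref{lower}. Suppose also that $L^2E_\eps(\phi_\eps)\le\Psi(a,q)+X$, where $1/L\le X\le C$.
\begin{enumerate}
\item The distance from the zeros of $\sin\phi_\eps$ to $\{a_1,\dots,a_N\}$ tends to $0$ uniformly.
\item Let $B^*$ be a binding block with charges $Q\hat q$, whose points stay away from $\partial J$ and from the other points of $a$. If $\log^+\frac1{|a_k-a_l|}=\log^+\frac1r+O(1)$ for all distinct $k,l\in B^*$, then $\bigl|\log^+\frac1r-sL\bigr|\le C\sqrt{LX}$.
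\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a zero $x$ stays at distance at least $\sigma$ from all $a_k$ along a sequence. Add it to $a$ with the charge $\cos\phi_\eps(x)-c$. By Lemma \ref{apriori}, Proposition \ref{lower} still applies, possibly with a smaller $\beta$. By (G3), the value of $\Psi$ increases by at least $\frac\pi2L(1-|c|)^2-C$. This contradicts the assumed upper bound.

For the second statement, fix $k\in B^*$ and replace $q_k$ by $q_k+\lambda$. By \eqref{ident}, we have $\gamma_k-q_k=s(Q-q_k)$. So $\Psi$ changes by
\[
\pi\lambda(Q-q_k)\Bigl(sL-\log^+\frac1r\Bigr)-\frac\pi2L\lambda^2+O(|\lambda|).
\]
By Proposition \ref{lower}, this is at most $X+C/L$. As $Q\ne q_k$, the choices $\lambda=\pm\sqrt{X/L}$ give the claim.
\end{proof}

\begin{proposition}[Upper bound]\label{upper}
Let $\phi_0$ be stable, and suppose that $s>0$ for each of its composite walls. Then there exist $\phi_\eps\to\phi_0$ in $L^2(J)$, with the boundary values of $\phi_0$, such that
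\[
L^2E_\eps(\phi_\eps)\le L\eta_*(\phi_0)+\WW(\phi_0)+\frac CL .
\]
\end{proposition}

\begin{proof}
For a simple jump, place a wall at $b_j$. For a composite wall, place walls at $b_j+\delta^{s_j}y_i$, where $y$ is a fixed minimiser of $w_{n_j}$. Let $a$ comprise all these points and let $q$ be the concatenated charge vector. Then $\rho(a)\ge\eps^{1-\beta}$ for some $\beta$. By \eqref{exp2}, it suffices to achieve $L^2E_\eps(\phi_\eps)\le\Psi(a,q)+C/L$.

\step1{matching the cores to the tails} Let $U_k$ be the function from the second statement of Lemma \ref{core} for $R=R_k$. We have
\[
\mathsf G=L\mathsf G^0-(K\log L)\,\mathrm{Id}+O(1).
\]
Here $\mathsf G^0$ has entries $1$ on the diagonal, $s_j$ for two different walls of the $j$-th jump, and $0$ elsewhere. This matrix is positive definite, and $\mathsf G^0q=\gamma$ by \eqref{ident}. Since $\Gamma_{R_k}=K\log L+O(1)$, the solution $\tilde p$ of
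\[
(\mathsf G\tilde p)_k=\gamma_k-p_k\Gamma_{R_k},\qquad k=1,\dots,N,
\]
satisfies $\tilde p-p=O(L^{-2})$. Thus $\tilde P=\sum\tilde p_kP_k$ satisfies $\|\tilde P-P\|^2\le CL^{-3}$.

Let $Y_k=\tilde P+\tilde p_k\log\max\{|z-a_k|,\ell\}$. Choose cut-off functions with gradients bounded by $C/\ell$ as follows. The function $\zeta_k$ equals $1$ on $D_\ell(a_k)$ and $0$ outside $D_{2\ell}(a_k)$. The function $\zeta_0$ equals $0$ where $\varrho\le\ell$ and $1$ where $\varrho\ge2\ell$. Put
\[
\hat P=\zeta_0\tilde P-\sum_k\zeta_k\bigl(Y_k-Y_k(a_k)\bigr).
\]
By (G2) and the estimates near $\partial J$, the difference $\hat P-\tilde P$ is negligible, both uniformly and in $\mathcal X$. On $D_\ell(a_k)$, we have $\hat P=\gamma_k-p_k\Gamma_{R_k}$. So we obtain a function $V\in\mathcal X$ by using \eqref{scale} in $D_\ell(a_k)$ and setting $V=\hat P$ elsewhere.

The function $V-\hat P$ is supported in the half-disks, where $\nabla P_l$ is negligible. Its trace is negligible in $L^2$. Hence
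\begin{equation}\label{rem}
\|V-P\|^2=\sum_kp_k^2\int_{D_{R_k}}|\nabla U_k|^2+O(L^{-3}).
\end{equation}

\step2{the constraint} Let $m_1=c+V$ on $J$. For $|x-a_k|\le\ell$, we have $1-d_km_1=|p_k|u_k\in[0,1]$, since $u_k\le C\log L$.

Consider any other point $x$. Let $a_k$ be the nearest wall, belonging to the $j$-th jump, and let $\tau=L^{-1}\log^+\frac1{|x-a_k|}$. Then $0\le\tau\le1-KL^{-1}\log L$, and (G3) gives
\[
m_1(x)=c+q_k\tau+(Q_j-q_k)\min\{\tau,s_j\}+O(1/L).
\]
The main term is piecewise affine in $\tau$. By \eqref{ident}, it equals $c$ at $\tau=0$ and $d_k$ at $\tau=1$. For a composite wall, it equals $\sgn(c)c_{n_j}$ at $\tau=s_j$. Therefore,
\[
1-|m_1(x)|\ge\sigma(1-\tau)-\frac CL\ge\frac1L
\]
for small $\eps$.

We may now define $\phi_\eps$ by $\cos\phi_\eps=m_1$. We choose the branch of the arccosine between consecutive points of $a$ so that $\phi_\eps$ passes the walls of $\phi_0$ in order. Then $\phi_\eps$ has the boundary values of $\phi_0$. It converges to $\phi_0$ in $L^2$, because $m_1-c\to0$ in $L^2$.

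\step3{the exchange energy} Outside the intervals $(a_k-\ell,a_k+\ell)$, property (G3) and the construction give $\int(m_1')^2\le C/(L^2\ell)$. The exchange energy there is thus at most $C\eps/(L\ell)=CL^{-2-K}\le CL^{-3}$. In the $k$-th interval, it equals
\[
p_k^2\int\frac{|(\sqrt{u_k})'|^2}{1-|p_k|u_k/2}\le p_k^2\int|(\sqrt{u_k})'|^2+C|p_k|^3
\]
by Lemma \ref{core}. Combining this with \eqref{square}, \eqref{rem}, \eqref{F}, and \eqref{Psi}, we obtain
\[
L^2E_\eps(\phi_\eps)\le\Psi(a,q)+\sum_kq_k^2\bigl(F_{R_k}(U_k)-\kappa\bigr)+\frac CL\le\Psi(a,q)+\frac CL .\qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T1}]
For the lower bound, we may pass to a sequence along which $LE_\eps(\phi_\eps)$ is bounded. Let $a$ consist of points locating all jumps of $\phi_0$, and let $q$ be the concatenated charge vector. Lemma \ref{apriori} allows us to apply Proposition \ref{lower}. As $q\cdot\gamma=|q|^2$,
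\begin{equation}\label{LB}
L^2E_\eps(\phi_\eps)\ge\Psi(a,q)-\frac CL=L\eta_*(\phi_0)+W(a,q)+\sum_ke(q_k)-\frac CL .
\end{equation}
If $\phi_0$ is stable, then \eqref{exp2} gives the claim. Otherwise, one of its jumps has a gap that is not inside a binding block, and this gap tends to $0$. Then $W(a,q)\to\infty$ by \eqref{exp1} and Lemmas \ref{sums} and \ref{blow}.

For the upper bound, we split the jumps of $\phi_0$. Each binding block with $s>0$ remains a single jump, and every other wall becomes a simple jump. The pieces are placed at distances of order $r$ from each other. For a composite wall with $s=0$, we use the positions $b_j+ry_i$, where $y$ minimises $w_{n_j}$.

The resulting functions $\phi^r$ converge to $\phi_0$ as $r\to0$ and satisfy the hypothesis of Proposition \ref{upper}. Since $q=\gamma$ when $s=0$, we have $\eta_*(\phi^r)=\eta_*(\phi_0)$. If $\phi_0$ is stable, then the computation behind \eqref{exp2} gives $\WW(\phi^r)\to\WW(\phi_0)$. We apply Proposition \ref{upper} to $\phi^r$ and let $r=r(\eps)\to0$ so slowly that the error terms and $\WW(\phi^r)/L$ tend to $0$. Together with the lower bound, this gives both limits.
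\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Stability follows from Theorem \ref{T1}. By \eqref{LB}, \eqref{exp1}, and Lemma \ref{blow}, the quantity $W(a,q)$ is bounded and the gaps in each composite wall are comparable. Lemma \ref{vary}, with a constant $X$, gives their size. The last statement follows from \eqref{LB} and \eqref{exp2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{sums}, the vector of cluster charges is repulsive without exception. Hence $\WW_*$ exists by \eqref{hyp} and Lemma \ref{blow}. Theorem \ref{T1} and Proposition \ref{upper} give the upper bounds in the first statement.

Choose $a_1<\dots<a_N$ such that $\phi_\eps(a_k)$ is the $k$-th wall of the jump. Then \eqref{LB} holds with $\frac\pi2|q|^2$ in place of $\eta_*(\phi_0)$. Moreover, $W(a,q)+\sum e(q_k)\ge\WW_*$. This is clear if the jump is not binding and follows from Lemma \ref{collapse} if it is. The first statement follows, and so does
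\[
W(a,q)+\sum_ke(q_k)\to\WW_* .
\]

By \eqref{hyp} and Lemma \ref{blow}, the points $a_k$ stay away from $\partial J$, different clusters stay apart, and the gaps in a binding block are comparable. Pass to a subsequence along which $a$ converges. If a binding block did not collapse, then the limit would belong to $A_N$ and contradict the strict inequality in Lemma \ref{collapse}. So the clusters converge to some $b\in A_M$. By \eqref{exp2}, we have $\WW(\phi^b)=\WW_*$ and the shape is optimal. If $s>0$, then Lemma \ref{vary} with $X=C/L$ gives the diameter.

It remains to identify the limit of $\phi_\eps$. We apply the above both to the first and to the last points where $\phi_\eps$ attains each wall. By the first statement of Lemma \ref{vary}, both choices give the same $b$, and $\sin\phi_\eps\ne0$ away from $b_1,\dots,b_M$ for small $\eps$. So away from these points, $\phi_\eps$ and $\phi^b$ lie in the same component of $\R\setminus\pi\Z$. As $\cos\phi_\eps\to c$ in $L^2$, it follows that $\phi_\eps\to\phi^b$ in measure. The $L^\infty$-bound quoted in Section \ref{sub:conf} gives convergence in $L^2$.
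\end{proof}

\section{Analysis for the unconfined problem}

\subsection{The function $I$ and the renormalised energy}\label{sub:I}

\begin{proof}[Proof of Theorem \ref{T4}]
It suffices to verify (G1)--(G3). Let $G_b=v(\cdot-b)$, where the Fourier transform of $v$ in the first variable is $\pi e^{-|\xi|x_2}/(1+|\xi|)$. The following facts are proved in \cite[Section 3]{IM20}, see Lemma 20 and Propositions 21 and 23 there. The function $v$ has finite energy away from $0$ and trace $I(|x|)$. Furthermore,
\[
|\nabla(v+\log|z|)|\le C\log(2+1/|z|),\qquad v+\log|z|\to I_0\quad\text{as }z\to0 .
\]
Together with the Fourier representation, this gives (G1) and (G2). The definition of $I$ gives
\begin{equation}\label{I}
0\le I'(t)+\frac1t\le\frac\pi2,\qquad-\frac1t\le I'(t)<0,\qquad|I^{(m)}(t)|\le\frac{(m+1)!}{t^{m+2}},
\end{equation}
and (G3) follows.
\end{proof}

We also note that $t^3I'(t)\to-2$ as $t\to\infty$.

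\begin{lemma}\label{expo}
Let $q\in\R^N$ be repulsive, $N\ge2$. There exists $\sigma>0$ such that for all $u>0$ and all $t_1<\dots<t_N$ with smallest gap $\tau$,
\[
-\sum_{k<l}q_kq_le^{-u(t_l-t_k)}\ge\sigma\bigl(e^{-u\tau}-e^{-2u\tau}\bigr).
\]
\end{lemma}

\begin{proof}
Join $k$ to $k+1$ with probability $e^{-u\tau_k}$, independently for each $k$. The left-hand side is the expectation of $-\sum S(B)$, summed over the resulting intervals. This random variable is nonnegative. If the smallest gap is not inside the exceptional interval, then the variable is at least $\sigma$ whenever that gap is joined. Otherwise, it is at least $\sigma$ whenever that gap is joined and another fixed gap of the exceptional interval is not. Either event has probability at least $e^{-u\tau}(1-e^{-u\tau})$.
\end{proof}

Integrating in $u$ against $u/(1+u^2)$ and against $u$, we obtain
\begin{equation}\label{pos}
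-\sum_{k<l}q_kq_lI(t_l-t_k)\ge\sigma\bigl(I(\tau)-I(2\tau)\bigr)>0,\qquad\sum_{k<l}\frac{q_kq_l}{(t_l-t_k)^2}<0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{PW}]
If the jump is binding with $s>0$, then
\[
\sum_{k<l,\;k,l\in B^*}\gamma_k\gamma_l=\frac{n-1}2(nc^2+2|c|-1)>0 .
\]
Contracting the block therefore sends $W(\cdot,\gamma)$ to $-\infty$ in both models. In all other cases, $\gamma=q$ is repulsive.

In the unconfined model, \eqref{pos} then gives $W(a,\gamma)>-\frac\pi2I_0|\gamma|^2$. The right-hand side is the limit of $W$ as all gaps tend to $\infty$, so there is no minimiser.

In the confined model, a minimiser exists by \eqref{hyp} and Lemma \ref{blow} if the jump is not binding. If it is binding with $s=0$, then Lemma \ref{collapse} and \eqref{exp2} show that every configuration can be strictly improved.
\end{proof}

\subsection{Proof of Theorem \ref{T5}}

In this proof, the large block counts as a single cluster only if the jump is binding with $s>0$. All other walls are clusters of their own. Let $M$ be the number of clusters and $Q_1,\dots,Q_M$ their total charges, which form a repulsive vector. We must show that for small $\eps$, a minimiser exists exactly when $M=1$.

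For $b\in A_M$, define $\phi^b$ as before, using these clusters. Then
\[
\WW(\phi^b)=\WW_\infty+\pi Y(b),\qquad Y(b)=-\sum_{j<k}Q_jQ_kI(b_k-b_j)\ge0,
\]
where $\WW_\infty$ is independent of $b$.

\step1{almost minimisers} Proposition \ref{upper}, applied to widely spaced $b$, gives
\[
L^2\inf E_\eps\le\frac\pi2L|q|^2+\WW_\infty+o(1).
\]
If $M=1$, then the error is $O(1/L)$. Let $\phi=\phi_\eps$ be any family with the given limits and $E_\eps(\phi)\le\inf E_\eps+L^{-3}$. Choose $a$ as in the proof of Theorem \ref{T3}, and let $b_j$ be the first point of the $j$-th cluster.

By Proposition \ref{lower} and Lemma \ref{blow}, the quantity $W(a,q)=\pi\Sigma(a)+O(1)$ is bounded, so Lemma \ref{vary} applies with a constant $X$. If there is a binding block with $s>0$, it therefore stays away from the other walls and has diameter $r=\delta^{s+o(1)}$. The computation behind \eqref{exp2}, which is uniform in $b$ by \eqref{I}, gives
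\[
\Psi(a,q)=\frac\pi2L|q|^2+\WW_\infty+\pi Y(b)+\frac\pi2Q^2\bigl(w_n(a|_{B^*})-\omega_n\bigr)+O(r).
\]
If there is no such block, then the last two terms are absent. Comparing Proposition \ref{lower} with the upper bound, we conclude that the shape is optimal and that
\begin{equation}\label{small}
Y(b)\to0,\qquad L\|V-P\|_*\to0 .
\end{equation}
If $M=1$, then Lemma \ref{vary} with $X=C/L$ shows that $r$ is comparable to $\delta^s$. In all cases, the zeros of $\sin\phi$ lie within distance $\frac14$ of $\{b_1,\dots,b_M\}$ for small $\eps$.

\step2{existence for $M=1$} The family in Step 1 was arbitrary. So for every sufficiently small fixed $\eps$, we can translate a minimising sequence such that, eventually, $\sin\phi\ne0$ outside $(-1,1)$. On $(-\infty,-1]$ and on $[1,\infty)$, these functions stay in the components of $\R\setminus\pi\Z$ that contain $\phi_-$ and $\phi_+$, respectively. A weak limit in $H^1_{\mathrm{loc}}$ stays in the closures of these components and has energy at most $\inf E_\eps$. Since its energy is finite, its limits are $\phi_\pm$. It is therefore a minimiser.

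\smallbreak
From now on, let $M\ge2$ and suppose, for contradiction, that minimisers $\phi$ exist along a sequence $\eps\searrow0$. Let $t$ be the smallest gap of $b$. Since $I(t)-I(2t)\to\log2$ as $t\to0$, it follows from \eqref{pos} and \eqref{small} that $t\to\infty$. We will show that the forces between the clusters cannot balance.

\step3{decay away from the walls} Let $f=\cos\phi-c$ and $\nu=\frac L\pi(|D|f+f)$, where $|D|$ has symbol $|\xi|$. Then $Lf=I(|\cdot|)*\nu$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
\eps\phi''=-(|D|f+f)\sin\phi .
\end{equation}
It implies that $\phi$ is smooth and $\phi',f'\in H^1(\R)$.

Let $\Omega_r$ be the set of points of $\R$ at distance at least $r$ from all $b_j$. For $r\ge1$, choose $\chi$ with $\chi=1$ on $\Omega_r$, $\chi=0$ outside $\Omega_{r/2}$, and $|\chi'|\le C/r$. As in \cite[Lemma 3.3]{IM17}, we divide \eqref{EL} by $\sin\phi$ and test it with $(\chi^2f')'$. This gives
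\[
\int\chi^2f'\bigl(f'+|D|f'\bigr)+\eps\int\bigl(\chi^2(\phi'')^2+\chi^2(\phi')^2\phi''\cot\phi+2\chi\chi'\phi'\phi''\bigr)=0 .
\]
Integration by parts shows that
\[
\int\chi^2f'\,|D|f'\ge-\int_{\R^2_+}(\chi')^2(\partial_1V)^2,\qquad\int\chi^2(\phi')^2\phi''\cot\phi\ge-\frac13\int(\chi'\phi')^2 .
\]
As $E_\eps(\phi)\le C/L$, we obtain $\int_{\Omega_r}((f')^2+\eps(\phi'')^2)\le C/(Lr^2)$. Hence $f\to0$ uniformly on $\Omega_1$, and $|\sin\phi|\ge\sigma$ there. Using \eqref{EL} again, we find
\begin{equation}\label{decay}
\int_{\Omega_r}\bigl(\eps L^2(\phi')^2+\nu^2\bigr)\le\frac{C\delta}{r^2}\qquad(r\ge1).
\end{equation}
Summation over dyadic $r$ gives $\|\nu\|_{L^1(\Omega_1)}\le C\sqrt\delta$.

\step4{the charges of the clusters} Fix $\chi_0\in C_0^\infty(-2,2)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-1,1]$. Put $\nu_j=\chi_0(\cdot-b_j)\nu$ and $\nu_0=\nu-\sum_j\nu_j$, so that $\|\nu_0\|_{L^1}\to0$.

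For $\psi\in C^1$, let $Z=\psi(x_1)\chi_0(x_1-b_j)\chi_0(x_2)$. Then $\int\psi\nu_j=\frac L\pi\scp VZ$. By \eqref{small}, and because the half-disks have area $O(\ell^2)$, we may replace $V$ by $P$ up to an error $o(1)\|\psi\|_{C^1}$. Now \eqref{mean} gives
\begin{equation}\label{charge}
\Bigl|\int\psi\nu_j-Q_j\psi(b_j)\Bigr|\le o(1)\,\|\psi\|_{C^1([b_j-2,b_j+2])}.
\end{equation}

\step5{balance of forces} Translate so that the smallest gap is $(0,t)$. Pass to a subsequence with $b_j/t\to y_j\in[-\infty,\infty]$. The indices with finite $y_j$ form an interval $\mathcal G$ with at least two elements, and these $y_j$ are distinct.

Choose $\tilde\zeta\in C_0^\infty(\R)$ equal to $y_j$ near $y_j$ for each $j\in\mathcal G$, and let $\zeta(x)=\tilde\zeta(x/t)$. Then there exists $\sigma>0$ such that $\zeta$ is constant within distance $3\sigma t$ of every $b_j$. Define
\[
\mathcal K(x,x')=t^3\bigl(\zeta(x)-\zeta(x')\bigr)\sgn(x-x')\,I'(|x-x'|).
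\]
We multiply \eqref{EL} by $\zeta\phi'$, integrate, and use that the kernel $\sgn(x)I'(|x|)$ is odd. By \eqref{decay}, this gives
\begin{equation}\label{force}
\iint\mathcal K(x,x')\nu(x)\nu(x')\,dx\,dx'=-\frac{t^3\eps L^2}\pi\int\zeta'(\phi')^2=O(\delta).
\end{equation}

If $|x-x'|\le\sigma t$, then $\mathcal K$ vanishes unless both points belong to $\Omega_{\sigma t}$. In that case $|\mathcal K|\le Ct^2|x-x'|\,|I'(|x-x'|)|$. The function $|x|\,|I'(|x|)|$ is integrable by \eqref{I}. So this region contributes at most $Ct^2\|\nu\|^2_{L^2(\Omega_{\sigma t})}\le C\delta$.

If $|x-x'|>\sigma t$, then $\mathcal K$ and its derivatives up to second order are bounded, by \eqref{I}. In view of \eqref{charge}, all remaining terms that involve $\nu_0$ tend to $0$. The terms involving only $\nu_1,\dots,\nu_M$ add up to $\sum_{j\ne k}Q_jQ_k\mathcal K(b_j,b_k)+o(1)$.

Finally, $\mathcal K(b_j,b_k)$ tends to $-2/(y_j-y_k)^2$ if $j,k\in\mathcal G$, and to $0$ otherwise. Thus \eqref{force} implies
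\[
\sum_{j<k,\;j,k\in\mathcal G}\frac{Q_jQ_k}{(y_k-y_j)^2}=0 .
\]
The vector $(Q_j)_{j\in\mathcal G}$ is repulsive, so this contradicts \eqref{pos}. \qed

\end{document}
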